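\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\title[A short proof of uniform boundedness]{A short proof of uniform boundedness for reaction-diffusion systems with mass dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{abstract}
Cupps, Morgan and Tang proved that a mass dissipating reaction-diffusion system of polynomial growth has global, uniformly bounded classical solutions when its diffusion coefficients are close together. We give a short proof that needs no duality, maximal $L^p$-regularity or bootstrap. It consists of two applications of Duhamel's formula, and it gives an explicit threshold depending only on the dimension and the growth rate. Closeness is measured relative to the size of the coefficients, as in the original proof, and an example shows that this is necessary. The companion theorem on large diffusion follows in a few lines.
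\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain. This note concerns the concentrations $u=(u_1,\ldots,u_m)$ governed by
\begin{equation}\label{S}\tag{S}
\begin{cases}
\pa_tu_i-d_i\Delta u_i=f_i(u), & x\in\Omega,\ t>0,\\
\nabla u_i\cdot\nu=0, & x\in\pa\Omega,\ t>0,\\
u_i(x,0)=u_{i,0}(x), & x\in\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outer normal. The hypotheses are those of \cite{CMT}:
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*,start=0]
\item\label{A0} The boundary $\pa\Omega$ is of class $C^{2+\alpha}$ for some $\alpha>0$, all $d_i$ are positive, and $0\le u_{i,0}\in L^\infty(\Omega)$.
\item\label{A1} (Local Lipschitz continuity) The map $f=(f_1,\ldots,f_m):\R^m\to\R^m$ is Lipschitz on bounded sets.
\item\label{A2} (Quasi-positivity) If $y\in\R^m_+$ and $y_i=0$, then $f_i(y)\ge0$.
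\item\label{A3} (Mass dissipation) $\sum_{i=1}^mf_i\le0$ on $\R^m_+$.
\item\label{A4} (Polynomial growth) There are $\mu,C_f>0$ with $|f_i(y)|\le C_f(1+|y|^\mu)$ for all $i$ and $y$.
\end{enumerate}
Under \eqref{A0}--\eqref{A2} there is a nonnegative classical solution on a maximal interval $[0,T_{\max})$. Write $z=\sum_iu_i$ for its total density. Adding the equations and integrating over $\Omega$, we get from \eqref{A3} that
\begin{equation}\label{mass}
\|z(t)\|_{L^1(\Omega)}\le\|z(0)\|_{L^1(\Omega)},\qquad 0\le t<T_{\max}.
\end{equation}
When the $d_i$ coincide, $z$ is a subsolution of a heat equation and is therefore bounded. We measure the distance from this case by
\begin{equation*}
\kappa=\frac{d_{\max}-d_{\min}}{d_{\max}+d_{\min}},\qquad\text{where}\quad d_{\max}=\max_id_i,\quad d_{\min}=\min_id_i.
\end{equation*}

\medskip
For unequal coefficients, Pierre and Schmitt showed that dissipation of mass does not prevent blow-up \cite{PS97,PS23}; see \cite{Pie10} for a survey. Quadratic systems have global solutions for arbitrary $d_i$. This is proved in \cite{FMT20}, following \cite{Kan90,CGV19,Sou18}, and a short proof for the four-species system with $n\le3$ appeared recently in \cite{BDD26}. For general $\mu$, global existence for mass conserving systems with nearly equal coefficients was obtained in \cite{CDF14,FLS16}. Cupps, Morgan and Tang \cite{CMT} treated \eqref{A3} and proved bounds that are uniform in time. Morgan and Tang \cite{MT20} then extended the result to systems with intermediate sum conditions. The proofs in \cite{CDF14,CMT,MT20} obtain a space-time $L^p$-estimate from the duality method of \cite{HMP87} and maximal regularity, and then raise the exponent step by step. In \cite{CMT}, uniformity in time takes two further inductions with time cutoffs.

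\medskip
Our purpose is to give a direct proof of the main theorem of \cite{CMT}, in the following explicit form.

\begin{theorem}\label{main}
Assume \eqref{A0}--\eqref{A4} and
\begin{equation}\label{close}
\kappa<\delta(n,\mu):=\frac1{4n\max\{\mu,2\}^2}.
\end{equation}
Then \eqref{S} has a unique global classical solution, and
\begin{equation*}
\sup_{t\ge0}\|u_i(t)\|_{L^\infty(\Omega)}<\infty\qquad\text{for } i=1,\ldots,m.
\end{equation*}
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item In the arXiv version of \cite{CMT}, to which all our references point, the hypothesis of Theorem 1.1 is printed as $d_{\max}-d_{\min}<\delta$, with $\delta$ depending only on $n$ and $\mu$. Theorem \ref{main} gives this statement whenever $d_{\max}+d_{\min}\ge1$. Without such a choice of the unit of time the printed statement is false, as Proposition \ref{blowup} shows. The hypothesis used in the proof in \cite{CMT} is, like \eqref{close}, a smallness condition on $\kappa$.
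\item That hypothesis involves optimal maximal regularity constants, and it may allow larger $\kappa$ than \eqref{close}. Proposition \ref{implicit} recovers its whole range, so no case proved in \cite{CMT} is lost. It is not used in the proof of Theorem \ref{main}.
\end{itemize}
\end{remark}

The idea is to estimate $S(r)z(t)$ in place of $z(t)$, where $S(r)=e^{r\Delta}$ is the Neumann heat semigroup. In a suitable unit of time,
\begin{equation*}
\pa_tz-\Delta z\le\Delta g,\qquad |g|\le\kappa z.
\end{equation*}
Duhamel's formula for $z$ contains the operator $\Delta S(t-s)$, whose norm is of order $1/(t-s)$ and is not integrable. This singularity is what calls for maximal regularity. For $S(r)z$ the order becomes $1/(t-s+r)$, and one can simply take norms under the integral. Moreover $|S(r)g|\le\kappa S(r)z$ by positivity, so the estimate closes. It gives $S(r)z\le Cr^{-\gamma}$ with a small exponent $\gamma$. If $U\ge1$ bounds the solution, Duhamel's formula over a short time $h$ then bounds each $u_i$ by $Ch^{-\gamma}+ChU^\mu$. Taking $h$ to be a small multiple of $U^{1-\mu}$ finishes the proof.

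The ingredients have precedents. Perturbing around the mean of $d_{\min}$ and $d_{\max}$ comes from \cite{CDF14}. The weighted supremum in $r$ that we use is a negative-order version of the interpolation norms in which Da Prato and Grisvard \cite{DPG79} estimate Duhamel integrals. A bound on $S(r)z$ is an estimate of Morrey type, and such estimates were used for \eqref{S} in one dimension in \cite{YKSTZ}. Balancing a weak estimate against the supremum of the reaction terms is the strategy of \cite{Kan90,Sou18,FMT20}. A similar short-time cut of the Duhamel integral is made for a two-component system in \cite{DA26}. What we add is the observation that positivity lets the perturbation argument run in this weak norm, where it is elementary and uniform in time from the start.

\medskip
The short-time Duhamel estimate also proves the second theorem of \cite{CMT}, on large diffusion. For $R>0$ fix a smooth $\Phi_R:\R^m\to[0,1]$ that equals $1$ for $|y|\le R$ and vanishes for $|y|\ge2R$. Let $(\mathrm S_R)$ denote \eqref{S} with $f$ replaced by $\Phi_Rf$.

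\begin{theorem}\label{large}
Let $\Omega$ be as in \eqref{A0}, assume \eqref{A1}, and let $M,L,R_0>0$. There are $B,d_*>0$ with the following property. Suppose that, for all $i$, we have $d_i\ge d_*$ and $\|u_{i,0}\|_{L^\infty(\Omega)}\le M$, and that for every $R\ge R_0$ the solution of $(\mathrm S_R)$ satisfies $\sup_t\|u_i(t)\|_{L^1(\Omega)}\le L$. Then the solution of \eqref{S} is global, and $\|u_i(t)\|_{L^\infty(\Omega)}\le B$ for all $i$ and $t\ge0$.
\end{theorem}

\begin{remark}
The assumption in \cite[Theorem 1.2]{CMT} that $f$ has a zero is not needed.
\end{remark}

\medskip
{\bf The plan of the paper.} Section \ref{sec:quasi} contains the complete proof of Theorem \ref{main}, and Section \ref{sec:large} that of Theorem \ref{large}. Section \ref{sec:close} compares \eqref{close} with the two closeness conditions that appear in \cite{CMT}.

\medskip
{\bf Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\|\cdot\|_{p,Q_T}$ for that of $L^p(Q_T)$, where $Q_T=\Omega\times(0,T)$. For $1<p<\infty$ we put $p'=p/(p-1)$ and $p^*=\max\{p,p'\}$. Constants $C$ may depend on the data of \eqref{S} and on the exponents in use, but never on $r$, $t$ or $T$.

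\section{Quasi-uniform diffusion coefficients}\label{sec:quasi}

\begin{definition}[Classical solutions]
We call $u$ a classical solution on $[0,T_{\max})$ if it satisfies \eqref{S} and each $u_i$ is bounded on $Q_T$ for $T<T_{\max}$, belongs to $C^{2,1}(\overline\Omega\times(0,T_{\max}))$, and belongs to $C([0,T_{\max});L^p(\Omega))$ for all $p<\infty$.
\end{definition}

\begin{theorem}[Local existence, \cite{Ama85,Rot84}]\label{local}
Under \eqref{A1}, bounded initial data determine a unique maximal classical solution. If it is bounded on $\Omega\times(0,T_{\max})$, then $T_{\max}=\infty$. Under \eqref{A0} and \eqref{A2} it is nonnegative.
\end{theorem}

The only other facts we use are three textbook properties of $S(t)$.

\begin{lemma}[Heat semigroup, \cite{Ste70,Dav89,Ouh05}]\label{heat}
Let $t>0$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $S(t)$ preserves order and is a contraction on $L^p(\Omega)$ for $1\le p\le\infty$.
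\item $\|S(t)v\|_\infty\le c_\Omega\min\{t,1\}^{-n/(2p)}\|v\|_p$ for $1\le p<\infty$.
\item $\|\Delta S(t)v\|_p\le\dfrac{p^*}{2t}\|v\|_p$ for $1<p<\infty$.
\end{enumerate}
\end{lemma}

For (i) and (ii) see \cite[Sections 1.3, 1.4 and 2.4]{Dav89}. Part (iii) is the analyticity of the semigroup, and its constant arises as follows. Interpolation between $L^2$ and $L^1$ or $L^\infty$ shows that $S(\zeta)$ is holomorphic and contractive on $L^p$ for $|\arg\zeta|<\frac\pi2(1-|\frac2p-1|)=\pi/p^*$; see \cite[Chapter III, \S2]{Ste70} or \cite[Chapter 3]{Ouh05}. This sector contains the open disc with center $t$ and radius $t\sin(\pi/p^*)\ge2t/p^*$, so Cauchy's inequality gives (iii).

\medskip
Let $h>0$ and $0\le t\le T<T_{\max}$. Duhamel's formula for $u_i$, started at time $\max\{t-h,0\}$, and Lemma \ref{heat}(i) give
\begin{equation}\label{duhamel}
\|u_i(t)\|_\infty\le\max\Big\{\|u_{i,0}\|_\infty,\ \sup_{s\le T}\|S(d_ih)u_i(s)\|_\infty\Big\}+h\sup_{s\le T}\|f_i(u(s))\|_\infty.
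\end{equation}

For the rest of this section we assume \eqref{A0}--\eqref{A4}. Replacing $u(x,t)$ by $u(x,\lambda t)$ multiplies $f$ and all $d_i$ by $\lambda>0$, and changes neither $\kappa$ nor $\mu$. We may therefore assume that
\begin{equation}\label{normal}
d_{\max}+d_{\min}=2,\qquad\text{so that}\qquad|d_i-1|\le\kappa<1.
\end{equation}

\begin{proposition}[Boundedness criterion]\label{criterion}
Let $\mu\ge1$, $\gamma>0$ and $\gamma(\mu-1)<1$. If
\begin{equation}\label{morrey}
\|S(r)z(t)\|_\infty\le Cr^{-\gamma}\qquad\text{for } 0<r\le1,\quad 0\le t<T_{\max},
\end{equation}
then $T_{\max}=\infty$ and $u$ is bounded on $\Omega\times(0,\infty)$.
\end{proposition}

\begin{proof}
Fix $T<T_{\max}$ and let $U=1+\max_i\sup_{t\le T}\|u_i(t)\|_\infty$. By \eqref{A4} we have $|f_i(u)|\le C_0U^\mu$ on $Q_T$, with $C_0\ge1$ independent of $T$. Take $h=U^{1-\mu}/(2C_0)$ in \eqref{duhamel}. Since $d_ih\le1$ and $0\le u_i\le z$, we can apply \eqref{morrey} to get
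\begin{equation*}
U\le1+\|z(0)\|_\infty+Ch^{-\gamma}+\frac U2\le CU^{\gamma(\mu-1)}+\frac U2.
\end{equation*}
As $\gamma(\mu-1)<1$, this bounds $U$ independently of $T$, and Theorem \ref{local} applies.
\end{proof}

\begin{lemma}[The smoothed density]\label{key}
For $1<p<\infty$, $r>0$ and $0\le t<T_{\max}$,
\begin{equation}\label{keyineq}
\|S(r)z(t)\|_p\le C+\kappa p^*\int_r^{r+\min\{t,1\}}\|S(\sigma/2)z(t+r-\sigma)\|_p\,\frac{d\sigma}\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\sum_i(d_i-1)u_i$. Then $|g|\le\kappa z$ by \eqref{normal}, and $\pa_tz-\Delta z\le\Delta g$ by \eqref{A3}. Both $z$ and $g$ satisfy the Neumann condition, and $S$ preserves order. Hence, for $0<s<t$,
\begin{equation*}
\frac d{ds}\big[S(t+r-s)z(s)\big]=S(t+r-s)(\pa_sz-\Delta z)(s)\le\Delta S(t+r-s)g(s).
\end{equation*}
Integrating from $t_0=\max\{t-1,0\}$ to $t$, with $\sigma=t+r-s$, we find
\begin{equation}\label{pointwise}
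0\le S(r)z(t)\le S(t+r-t_0)z(t_0)+\int_r^{r+\min\{t,1\}}\Delta S(\sigma)g(t+r-\sigma)\,d\sigma.
\end{equation}
If $t\le1$, the first term on the right is at most $\|z(0)\|_\infty$. If $t>1$, it equals $S(1+r)z(t-1)$, which is at most $c_\Omega\|z(0)\|_1$ by Lemma \ref{heat}(ii) and \eqref{mass}. In the integral we write $S(\sigma)=S(\sigma/2)S(\sigma/2)$ and use Lemma \ref{heat}(iii) and then (i):
\begin{equation*}
\|\Delta S(\sigma)g\|_p\le\frac{p^*}\sigma\|S(\sigma/2)g\|_p\le\frac{\kappa p^*}\sigma\|S(\sigma/2)z\|_p.
\end{equation*}
Taking $L^p$-norms in \eqref{pointwise} proves \eqref{keyineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{A4} persists when $\mu$ is increased, so we may assume $\mu\ge2$. Put $p=n\mu$ and $\varepsilon=\frac n{2p}=\frac1{2\mu}$, and note that $p^*=p$. For $T<T_{\max}$ let
\begin{equation*}
N=\sup\big\{r^\varepsilon\|S(r)z(t)\|_p:\ 0<r\le1,\ 0\le t\le T\big\}.
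\end{equation*}
This is finite because $z$ is bounded on $Q_T$. If $r\le1$ and $t\le T$, then $\sigma/2\le1$ in \eqref{keyineq}, and so
\begin{equation*}
r^\varepsilon\|S(r)z(t)\|_p\le C+2^\varepsilon\kappa pN\,r^\varepsilon\int_r^\infty\frac{d\sigma}{\sigma^{1+\varepsilon}}\le C+\frac{2\kappa p}\varepsilon N.
\end{equation*}
Thus $N\le C+4n\mu^2\kappa N$. By \eqref{close}, $N$ is bounded independently of $T$. Lemma \ref{heat}(ii) now gives
\begin{equation*}
\|S(r)z(t)\|_\infty\le c_\Omega(r/2)^{-\varepsilon}\|S(r/2)z(t)\|_p\le Cr^{-1/\mu}
\end{equation*}
for $0<r\le1$ and $t<T_{\max}$. Proposition \ref{criterion} with $\gamma=1/\mu$ completes the proof.
\end{proof}

\section{Large diffusion coefficients}\label{sec:large}

\begin{proof}[Proof of Theorem \ref{large}]
Define, in this order,
\begin{equation*}
B=1+\max\{M,c_\Omega L\},\qquad R=\max\{R_0,\sqrt m\,B\},\qquad d_*=1+\max_{|y|\le2R}|f(y)|.
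\end{equation*}
Let $u$ solve $(\mathrm S_R)$, whose reaction terms are bounded by $d_*$. Inequality \eqref{duhamel} uses no sign condition, so it holds for this system. With $h=1/d_i$ and Lemma \ref{heat}(ii) it gives
\begin{equation*}
\|u_i(t)\|_\infty\le\max\{M,c_\Omega L\}+\frac{d_*}{d_i}\le B.
\end{equation*}
Hence $u$ is global and $|u|\le R$. It follows that $\Phi_R(u)=1$, so $u$ is the solution of \eqref{S}.
\end{proof}

\section{The closeness condition}\label{sec:close}

\subsection{The condition with the maximal regularity constant}
Let $1<p<\infty$. For $0\le\theta\in C_c^\infty(Q_T)$, the function
\begin{equation}\label{phi}
\phi(s)=\int_s^TS(t-s)\theta(t)\,dt\ge0
\end{equation}
solves $\pa_s\phi+\Delta\phi=-\theta$ with the Neumann condition and $\phi(T)=0$. Let $K_p$ be the least constant such that
\begin{equation*}
\|\Delta\phi\|_{p',Q_T}\le K_p\|\theta\|_{p',Q_T}
\end{equation*}
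for all $T$ and all such $\theta$. It is finite by \cite{Lam87}. By scaling in time, the corresponding constant for the diffusion coefficient $d$, called $C_{d,p'}$ in \cite{CMT}, equals $K_p/d$.

The proof in \cite{CMT} takes $d=(d_{\max}+d_{\min})/2$ and assumes $\frac12(d_{\max}-d_{\min})C_{d,p'}<1$, that is, $\kappa K_p<1$. It does so for a finite list of exponents $p$, the largest of which exceeds $(\mu-1)(n+2)/2$. That one exponent suffices is known from \cite{MT20}. We deduce this from Section \ref{sec:quasi} without any iteration. The dual problem enters once, because the hypothesis is stated in terms of it.

\begin{proposition}\label{implicit}
Theorem \ref{main} remains true if \eqref{close} is replaced by the assumption that $\kappa K_p<1$ for some $p>\max\{1,(\mu-1)(n+2)/2\}$.
\end{proposition}

\begin{proof}
We may assume $\mu\ge1$ and \eqref{normal}. With $g$ as in the proof of Lemma \ref{key}, the function $Z=e^tz$ satisfies $\pa_tZ-\Delta Z\le Z+\Delta(e^tg)$. Let $T<T_{\max}$. Multiplying by \eqref{phi}, integrating by parts and using the symmetry of $S$, we obtain
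\begin{equation*}
\int_{Q_T}Z\theta\le\int_{Q_T}w\theta+\int_{Q_T}e^tg\,\Delta\phi,\qquad w(t):=S(t)z(0)+\int_0^tS(s)Z(t-s)\,ds.
\end{equation*}
Since $Z\ge0$ and $|e^tg|\le\kappa Z$, it follows that $(1-\kappa K_p)\|Z\|_{p,Q_T}\le\|w\|_{p,Q_T}$.

Fix $0<\eta<1-\kappa K_p$. For $s<\eta$ we have $\|S(s)Z(t-s)\|_p\le\|Z(t-s)\|_p$. For $s\ge\eta$ the same norm is at most $Ce^{t-s}$, by Lemma \ref{heat}(ii) and \eqref{mass}. Minkowski's inequality therefore gives $\|w\|_{p,Q_T}\le Ce^T+\eta\|Z\|_{p,Q_T}$. Thus $\|Z\|_{p,Q_T}\le Ce^T$, and in particular
\begin{equation*}
\int_{\max\{T-1,0\}}^T\|z(s)\|_p^p\,ds\le C\qquad\text{for every }T<T_{\max}.
\end{equation*}
Now \eqref{keyineq}, Lemma \ref{heat}(i) and H\"older's inequality yield, for $0<r\le1$,
\begin{equation*}
\|S(r)z(t)\|_p\le C+C\Big(\int_r^\infty\sigma^{-p'}d\sigma\Big)^{1/p'}\le Cr^{-1/p}.
\end{equation*}
By Lemma \ref{heat}(ii), \eqref{morrey} holds with $\gamma=(n+2)/(2p)$. Since $\gamma(\mu-1)<1$, Proposition \ref{criterion} applies.
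\end{proof}

\subsection{Blow-up with close diffusion coefficients}
The following example is modeled on the explicit solutions of Pierre and Schmitt \cite{PS97,PS23}, to whom the blow-up phenomenon is due. We give the details because we need an autonomous system that satisfies exactly \eqref{A0}--\eqref{A4}.

\begin{proposition}\label{blowup}
Let $0<\kappa<1$, $\Omega=(0,\pi)$ and $(d_1,\ldots,d_4)=(1+\kappa,1-\kappa,1,1)$. There are nonlinearities and initial data satisfying \eqref{A0}--\eqref{A4} with $\mu=1+20/\kappa$ for which $T_{\max}=1$. Consequently, for $n=1$ and $\mu=41$, finite time blow-up occurs with $d_{\max}-d_{\min}$ arbitrarily small.
\end{proposition}

\begin{proof}
\emph{The solution.} For $0\le x\le\pi$ and $0\le t<1$ put
\begin{equation*}
a=\frac\kappa{20},\qquad\rho=1-\cos x,\qquad\tau=1-t,\qquad q=\rho+\tau,\qquad W=(\rho-\tau)q^{-a}.
\end{equation*}
On functions of $(\rho,\tau)$ we have
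\begin{equation}\label{chain}
\pa_t=-\pa_\tau,\qquad\pa_x^2=(1-\rho)\pa_\rho+\rho(2-\rho)\pa_\rho^2.
\end{equation}
With $\omega=(\rho-\tau)/q\in[-1,1]$, differentiation gives
\begin{equation*}
W_t=(1+a\omega)q^{-a},\qquad W_\rho=(1-a\omega)q^{-a},\qquad W_{\rho\rho}=a\big((1+a)\omega-2\big)q^{-a-1}.
\end{equation*}
Since $0\le\rho(2-\rho)\le2q$ and $|\rho W_\rho|\le3$, we get
\begin{equation*}
|W_t-q^{-a}|\le aq^{-a},\qquad|W_{xx}-q^{-a}|\le9aq^{-a}+3.
\end{equation*}
Define
\begin{equation*}
u_1=W_t-d_2W_{xx}+6,\quad u_2=d_1W_{xx}-W_t+6,\quad u_3=1+e^{-t}\cos x,\quad u_4=e^{-t}.
\end{equation*}
For $t<1$ these are smooth functions of $(\cos x,t)$, so they satisfy the Neumann condition. All four are nonnegative, and
\begin{equation}\label{lower}
\min\{u_1,u_2\}\ge(\kappa-19a)q^{-a}=aq^{-a}.
\end{equation}
In particular $u_1(0,t)\to\infty$ as $t\to1$. Furthermore,
\begin{equation*}
(\pa_t-d_1\pa_x^2)u_1=-(\pa_t-d_2\pa_x^2)u_2=(\pa_t-d_1\pa_x^2)(\pa_t-d_2\pa_x^2)W=:G(\rho,\tau).
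\end{equation*}
As a function of $(\rho,\tau)$, $W$ is smooth on $\{q>0\}$ and homogeneous of degree $1-a$. By \eqref{chain}, $G$ is a finite sum of smooth homogeneous functions on $\{q>0\}$ of degree at least $-1-a$. Hence $|G|\le Cq^{-1-a}$ on $P\setminus\{0\}$, where $P=[0,2]\times[0,1]$.

\emph{The nonlinearities.} The last two species encode position and time, since $\rho=1-(u_3-1)/u_4$ and $\tau=1+\log u_4$. Replace $u_4$ by $\max\{u_4,1/e\}$ in these formulas and project the result onto $P$. This defines a locally Lipschitz map $\Lambda:\R^4\to P$ with $\Lambda(u)=(\rho,\tau)$. Let $\ell=\Lambda_1+\Lambda_2$. Choose a Lipschitz function $\chi:\R\to[0,1]$ that vanishes on $(-\infty,a/2]$ and equals $1$ on $[a,\infty)$. Set
\begin{equation*}
f_1(y)=-f_2(y)=\chi\big(\ell(y)^a\min\{y_1,y_2\}\big)\,G(\Lambda(y)),\qquad f_3(y)=0,\qquad f_4(y)=-y_4,
\end{equation*}
with $f_1=f_2=0$ where $\ell=0$.

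The cutoff vanishes in a neighborhood of each zero of $\ell$, so \eqref{A1} holds. It also vanishes when $y_1=0$ or $y_2=0$, which gives \eqref{A2}. We have $\sum_if_i=-y_4$, which gives \eqref{A3}. Where the cutoff is nonzero, $\ell^{-a}\le2|y|/a$, so $|f_1(y)|\le C|y|^{1+1/a}$. This is \eqref{A4} with $\mu=1+20/\kappa$. Finally, the cutoff equals $1$ along $u$ by \eqref{lower}. Thus $u$ solves \eqref{S} and $T_{\max}=1$.

\emph{Rescaling.} Take $\kappa=1/2$, so that $\mu=41$. For every $\lambda>0$, the function $u(x,\lambda t)$ solves \eqref{S} with nonlinearity $\lambda f$ and coefficients $\lambda d_i$. The largest and smallest of these coefficients differ by $\lambda$, and the solution blows up at time $1/\lambda$.
\end{proof}

\end{document}
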